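# A short proof of the Basu–Mj theorem on exceptional directions in hyperbolic first passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Mj studied the directions in which geodesic rays fail to coalesce in first passage percolation on a hyperbolic group. We give a short proof of all six parts of their main theorem, for both forward and backward trees, without quoting any result on first passage percolation. It rests on three elementary lemmas: a linear bound on the length of geodesics, an application of Harris's inequality, and an inequality for Gromov products along a path. We also remove their moment assumption.

## 1. Introduction

Let $G$ be a non-elementary hyperbolic group, and let $\Gamma$ be its Cayley graph for a finite symmetric generating set. Write $d$ for the graph metric, $D$ for the degree and $o$ for the identity. Put $|x|=d(o,x)$, $B_n=B(o,n)$ and $h=\lim\frac1n\log|B_n|>0$. Note that $|B_n|\le D^{n+1}$.

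Hyperbolicity means that, for some $\delta\ge0$, the Gromov product $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$ satisfies
$$(x|y)_w\ge\min\{(x|u)_w,(u|y)_w\}-\delta .$$
We omit the subscript when $w=o$. Give $\partial G$ any visual metric, that is, a metric comparable to $e^{-\varepsilon(z|z')}$ for some $\varepsilon>0$. Let $\nu$ be the Patterson–Sullivan measure. We write $\dim$ for topological dimension and $\dim_H$ for Hausdorff dimension.

The edges carry i.i.d. weights $\omega(e)\ge 0$ with an atomless law $\rho$. Paths are self-avoiding, and *disjoint* means vertex-disjoint. Let $\omega(P)$ be the total weight of $P$, and let $T(x,y)$ be the infimum of $\omega(P)$ over paths from $x$ to $y$. A *geodesic* is a finite or infinite path whose finite subpaths all have minimal weight. Shortest paths for $d$ are called *word geodesics*. Almost surely any two vertices $x,y$ are joined by a unique geodesic $\gamma(x,y)$ (Lemma 1).

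A ray has *direction* $z\in\partial G$ if it converges to $z$. Let $\operatorname{mult}(z)$ be the supremum of the number of pairwise disjoint geodesic rays with direction $z$. The set of *exceptional directions* is $\mathcal E=\{z:\operatorname{mult}(z)\ge2\}$.

A *geodesic tree* is a spanning tree $\mathcal T$ of $\Gamma$ in which every finite path and every ray is a concatenation of at most two geodesics. Using only rays in $\mathcal T$, we define $\operatorname{mult}_{\mathcal T}\le\operatorname{mult}$ and $\mathcal E_{\mathcal T}\subseteq\mathcal E$ in the same way. The *forward tree* $F_x=\bigcup_y\gamma(x,y)$ is a geodesic tree. The *backward tree* of $\xi\in\partial G$ is the union of all geodesic rays with direction $\xi$.

**Theorem.** *For each fixed $\xi$, almost surely every vertex starts a unique geodesic ray with direction $\xi$, these rays coalesce, and the backward tree of $\xi$ is a geodesic tree.*

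*Moreover, there are constants $\kappa\in(0,h)$ and $k_0<\infty$, depending only on $\Gamma$ and $\rho$, such that almost surely the following hold for every geodesic tree $\mathcal T$.*

1. *If $G$ is not virtually free, then $\mathcal E_{\mathcal T}$ is dense in $\partial G$.*
2. *We have $\dim\mathcal E_{\mathcal T}\ge\dim\partial G-1$. In particular, $\mathcal E_{\mathcal T}$ is uncountable if $\dim\partial G>1$.*
3. *If $\Gamma$ is planar and one-ended, then $\mathcal E_{\mathcal T}$ is countable. This covers planar Cayley graphs of cocompact lattices of the hyperbolic plane.*
4. *Some $z$ has $\operatorname{mult}_{\mathcal T}(z)\ge\dim\partial G+1$. Thus cocompact lattices of $\mathbb H^n$ give multiplicity at least $n$.*
5. *We have $\dim_H\mathcal E\le(h-\kappa)/\varepsilon<\dim_H\partial G$ and $\nu(\mathcal E)=0$.*
6. *Every $z$ has $\operatorname{mult}(z)\le k_0$.*

### Previous work

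Benjamini and Tessera [BT] proved that bi-infinite geodesics exist. Basu and Mj proved coalescence in a fixed direction in [BM1]. In [BM2, Theorem 1.19] they proved the six statements for forward and backward trees, assuming that $\rho$ has an exponential moment. Their part 2 asserts uncountability, and their part 3 concerns lattices of the hyperbolic plane. Their 2026 survey [BM3] restates that theorem, and I know of no other proof.

The proof in [BM2] starts from a quantitative wandering estimate and the coalescence theorem of [BM1]. The upper bounds use hyperplanes, geodesics restricted to slabs, and the local coalescence estimate [BM1, Proposition 7.10]. The lower bounds use bi-infinite geodesics, a criterion for Cannon–Thurston maps, quasiconvex one-ended subgroups, and the Bowditch–Swarup theorem on local connectivity of boundaries.

### What is new

The main contribution is a proof that needs none of those ingredients. Part 6 becomes a double count. Part 5 and coalescence both come from Lemma 2, which uses no geometry.

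The statement is also stronger in three ways.

- No moment assumption is needed.
- The inequality in part 2 holds for every $G$. It was proved in [BM2, §5.2] for forward trees of Poincaré duality groups. It is the lower-bound half of the question that ends that section.
- Part 3 needs only abstract planarity and one-endedness.

Sections 2–6 prove the theorem under the hypothesis of [BM2], that $\mathbb E e^{\alpha\omega(e)}<\infty$ for some $\alpha>0$. This is used only in Lemma 1, and the optional Section 7 removes it.

Several ideas are borrowed. Lemma 1 is standard path counting, as in [BT, BM1]. The principle behind Lemma 2, including the use of Harris's inequality, comes from the "attractive geodesics" argument of Dembin, Elboim and Peled [DEP] on $\mathbb Z^2$. Lemma 3 is the chain inequality behind the construction of visual metrics [GH, Ch. 7], and Lemma 4 imitates Karlsson's lemma [K]. Viewing exceptional directions as multiple values of a boundary map, and then applying dimension theory, is the idea of [BM2].

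### Classical facts used

- **Harris's inequality** [H]. Under a product measure, an increasing event and a decreasing event are non-positively correlated.
- **The boundary measure** [C]. Balls of radius $r\le1$ in $\partial G$ have $\nu$-measure comparable to $r^{h/\varepsilon}$, so $\dim_H\partial G=h/\varepsilon$.
- **The boundary action** ([GH]; see also the introduction of [KK]). Every $G$-orbit in $\partial G$ is dense. If $\dim\partial G=0$, then $G$ is virtually free. The latter fact rests on the theorems of Stallings and Dunwoody, which [BM2] also uses. We need it only to translate the hypothesis of part 1.
- **Dimension theory** [E, Ch. 1]. For separable metric spaces, $\dim(X\cup Y)\le\dim X+\dim Y+1$, and countable sets have dimension at most $0$. A compact metric space has dimension at most $k-1$ if it has finite closed covers of arbitrarily small mesh in which each point lies in at most $k$ sets.

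## 2. Geodesics have linear length

Let $Y_1,Y_2,\dots$ be i.i.d. and almost surely positive. Then $\mathbb E e^{-Y_1/c}\to0$ as $c\downarrow0$. So, by Markov's inequality, for every $\eta>0$ there is $c>0$ with
$$\mathbb P(Y_1+\dots+Y_\ell\le c\ell)\le\big(e\,\mathbb E e^{-Y_1/c}\big)^\ell\le\eta^\ell\qquad\text{for all }\ell\ge1.\tag{1}$$

**Lemma 1.** *Almost surely any two vertices are joined by a unique geodesic. There is a constant $C$ such that almost surely the event*
$$\Omega_n=\{\text{every geodesic with both ends in }B_n\text{ has at most }Cn\text{ vertices}\}$$
*holds for all large $n$.*

*Proof.* By the exponential moment, there is $A>0$ such that a given path with at most $n$ edges has weight above $An$ with probability at most $(2D)^{-n}$. By Borel–Cantelli, almost surely for large $n$, every vertex of $B_n$ is joined to $o$ by a path of weight at most $An$.

At most $D^{2\ell+1}$ paths with $\ell$ edges start in $B_\ell$. Apply (1) with $\eta=1/(2D^2)$. Almost surely for large $\ell$, all these paths have weight above $c\ell$.

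Take an integer $C\ge 2A/c$, and let $x,y\in B_n$ with $n$ large. Some path from $x$ to $y$ has weight at most $2An$, while those with at least $Cn$ edges weigh more. So $T(x,y)$ is attained, and only by paths with at most $Cn$ vertices. Uniqueness holds because $\rho$ has no atoms. ∎

## 3. Disjoint geodesics are rarely close

Fix $K>0$. Given disjoint paths $P$ and $Q$, call a vertex of $P$ a *contact* with $Q$ if it is joined to $Q$ by a path of weight at most $K$ that uses no edge of $P$.

**Lemma 2.** *For every $K>0$ and integer $M\ge1$ there are $\theta>0$ and $m_0$ with the following property. For all integers $m\ge m_0$ and all vertices $x,y,x',y'$, the event*
$$\mathcal A=\{\gamma(x,y)\text{ has at most }Mm\text{ edges, is disjoint from }\gamma(x',y'),\text{ and has at least }m\text{ contacts with it}\}$$
*has probability at most $e^{-\theta m}$.*

The idea is that, between two contacts, the weight of one geodesic determines the weight of the other up to $2K$. But conditioning a path to be a geodesic only makes it more likely to contain very light stretches.

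*Proof.* Let $a=\min\operatorname{supp}\rho$, and let $S_\ell$ be a sum of $\ell$ independent copies of $\omega(e)-a$. These copies are almost surely positive. By (1), we can fix $L$ with
$$\mathbb P(S_L\le4K+1)\le(2D)^{-6ML}.$$
By the definition of $a$, we have $q:=\mathbb P(S_{2ML}\ge1)<1$. Assume $m\ge6L$.

Fix a path $P$ from $x$ to $y$ with at most $Mm$ edges, and let $\mathcal A_P=\mathcal A\cap\{\gamma(x,y)=P\}$. **Condition on all weights off $P$.** On $\mathcal A_P$, the geodesic $\gamma(x',y')$ is the unique lightest path $Q$ from $x'$ to $y'$ that is disjoint from $P$. The conditioning determines $Q$, its weights, and the contacts of $P$ with $Q$. We may assume that $Q$ exists and that there are at least $m$ contacts, since otherwise $\mathcal A_P$ cannot occur.

Cut $P$ at every $L$-th contact, starting from the first. Between consecutive cuts we obtain at least $m/L-1$ edge-disjoint *blocks*, each with at least $L$ edges. Discard those with more than $2ML$ edges. At most $m/(2L)$ are discarded, so at least $m/(3L)$ remain.

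For a remaining block $I$ with $|I|$ edges, put $X_I=\omega(I)-a|I|$. These variables are conditionally independent, and $X_I$ has the law of $S_{|I|}$. The ends $u,w$ of $I$ are contacts. Choose corresponding vertices $u',w'\in Q$, using only the weights off $P$. On $\mathcal A_P$ both paths are geodesics, so
$$\big|\omega(I)-\omega(Q[u',w'])\big|=|T(u,w)-T(u',w')|\le2K.$$
Hence there are numbers $s_I$, determined by the conditioning, such that
$$\mathcal A_P\subseteq\{P\text{ is a geodesic}\}\cap\bigcap_I\{s_I\le X_I\le s_I+4K\}.$$

One of the following cases occurs.

- *At least $m/(6L)$ blocks have $s_I<1$.* On $\mathcal A_P$ they all satisfy $X_I\le4K+1$. By the choice of $L$, this has conditional probability at most $(2D)^{-Mm}$.
- *At least $m/(6L)$ blocks have $s_I\ge1$.* On $\mathcal A_P$ they all satisfy $X_I\ge1$. This event is increasing in the weights on $P$ and has conditional probability at most $q^{m/(6L)}$. The event that $P$ is a geodesic is decreasing in those weights. By Harris's inequality, the conditional probability of $\mathcal A_P$ is at most $q^{m/(6L)}$ times the conditional probability that $P$ is a geodesic.

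Averaging over the weights off $P$ gives
$$\mathbb P(\mathcal A_P)\le(2D)^{-Mm}+q^{m/(6L)}\,\mathbb P(P\text{ is a geodesic}).$$
There are at most $D^{Mm+1}$ choices of $P$, and almost surely at most one is a geodesic. Therefore $\mathbb P(\mathcal A)\le D2^{-Mm}+q^{m/(6L)}$. ∎

## 4. One geometric inequality

Put $\lambda=2^{-1/(\delta+1)}$.

**Lemma 3.** *For every vertex $w$ and every path $P$ from $x$ to $y$,*
$$\lambda^{(x|y)_w}\le2\sum_{u\in P}\lambda^{d(w,u)}.$$

*Proof.* We use induction on the number of vertices of $P$. Call the sum $S$. Choose $u\in P$ so that the vertices strictly before $u$ contribute at most $S/2$, and so do those strictly after $u$.

We claim that $\lambda^{(x|u)_w}\le S/\lambda$. If $u=x$, the left side is a term of $S$. Otherwise the predecessor $u^-$ of $u$ satisfies $\lambda^{(x|u^-)_w}\le S$ by induction, and $(x|u)_w\ge(x|u^-)_w-1$.

Likewise $\lambda^{(u|y)_w}\le S/\lambda$. Hyperbolicity now gives $\lambda^{(x|y)_w}\le\lambda^{-\delta-1}S=2S$. ∎

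We apply this inequality twice: first with $w=o$, and then summed over the vertices $w$ of a word geodesic.

For a vertex $v$ with $|v|=n$, a *$v$-crossing* is a geodesic from $B(o,\sqrt n)$ to $B(v,\sqrt n)$. Fix a word geodesic $\sigma_v$ from $o$ to $v$. For each $z\in\partial G$, fix a word geodesic ray $(v_n(z))_{n\ge0}$ from $o$ to $z$.

**Lemma 4.** *There is a constant $C_1$ such that almost surely:*

(a) *For all large $n$, the ends $x,y$ of any finite geodesic avoiding $B_{n-1}$ satisfy $(x|y)\ge n-C_1\log n$.*

(b) *Every geodesic ray has a direction $z$, and contains a $v_n(z)$-crossing for all large $n$.*

*Proof.* (a) On $\Omega_r$, a geodesic has at most $Cr$ vertices in $B_r$, as we see by considering its stretch between its first and last visits. So for large $n$, Lemmas 1 and 3 give
$$\lambda^{(x|y)}\le2C\sum_{r\ge n}r\lambda^r=O(n\lambda^n).$$

(b) A ray eventually leaves every ball, so by (a) it converges to some $z\in\partial G$. Write $v_n=v_n(z)$. For large $n$ the ray starts in $B(o,\sqrt n)$. Let $y$ be its last vertex in $B_n$, so that $|y|=n$. Choose a later vertex $y'$ and $N\ge n$ with $(y'|v_N)\ge n$.

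We have $(y|y')\ge n-C_1\log n$ by (a), and $(v_N|v_n)=n$. Hence $(y|v_n)\ge n-C_1\log n-2\delta$. For large $n$ this gives $d(y,v_n)=2n-2(y|v_n)\le\sqrt n$. ∎

**Lemma 5.** *There are constants $R,n_0$ such that, if $|v|=n\ge n_0$ and $\Omega_{2n}$ holds, then every $v$-crossing meets $B(w,R)$ for all but at most $n/4$ vertices $w\in\sigma_v$.*

*Proof.* Put $\tau_R=\sum_{r\ge R}(2r+1)\lambda^r$, and choose an integer $R$ with $\tau_R\le1/(20C)$.

A $v$-crossing $\gamma$ has at most $2Cn$ vertices. By adding at most $2\sqrt n$ vertices, we obtain a set $U$ containing a path from $o$ to $v$. For $w\in\sigma_v$ we have $(o|v)_w=0$, so Lemma 3 gives
$$\tfrac12\le\sum_{u\in U}\lambda^{d(w,u)}.$$
Sum this over $J=\{w\in\sigma_v:d(w,\gamma)>R\}$. At most $2r+1$ vertices of $\sigma_v$ lie at distance $r$ from a given $u$, so
$$|J|/2\le2Cn\,\tau_R+2\sqrt n\,\tau_0 .$$
Thus $|J|\le n/5+4\tau_0\sqrt n\le n/4$ for large $n$. ∎

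## 5. Upper bounds and coalescence

Let $b=|B_R|$, with $R$ from Lemma 5.

**Proof of part 6.** Suppose $k$ disjoint geodesic rays have direction $z$. For large $n$, the event $\Omega_{2n}$ holds and the rays contain disjoint $v$-crossings, where $v=v_n(z)$. Each crossing meets at least three quarters of the balls $B(w,R)$, $w\in\sigma_v$. Each ball meets at most $b$ of the crossings. Hence $k\le4b/3$. ∎

Call a vertex $w$ *heavy* if the edges inside $B(w,R)$ have total weight above $K$. Any finite vertex set $V$ contains at least $|V|/|B_{2R}|$ vertices whose $R$-balls are disjoint. So, for any radius $R$ and any $\eta>0$, we can choose $K$ such that
$$\mathbb P(\text{every vertex of }V\text{ is heavy})\le\eta^{|V|}\qquad\text{for all finite }V.\tag{2}$$

Let $\Delta_v$ be the event that $\Omega_{2|v|}$ holds and there are two disjoint $v$-crossings.

**Lemma 6.** *There is $\kappa\in(0,h)$ such that $\mathbb P(\Delta_v)\le e^{-\kappa|v|}$ whenever $|v|$ is large.*

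*Proof.* Let $n=|v|$, and take $\eta=2^{-8}$ in (2). The probability that $\sigma_v$ has at least $n/4$ heavy vertices is at most $2^{n+1}\eta^{n/4}=2^{1-n}$.

Suppose that it has fewer, and that $\Delta_v$ occurs with crossings $\gamma,\gamma'$. By Lemma 5, both crossings meet $B(w,R)$ for at least $n/4$ non-heavy vertices $w$. Each such ball contains a contact of $\gamma$ with $\gamma'$: follow a path inside the ball from $\gamma'$ until it first hits $\gamma$. A vertex lies in at most $b$ of the balls, so there are at least $m=\lceil n/(4b)\rceil$ contacts. Also, $\gamma$ has at most $2Cn\le8bCm$ edges.

Apply Lemma 2 with $M=8bC$, and sum over the four endpoints. This gives
$$\mathbb P(\Delta_v)\le2^{1-n}+D^{4\sqrt n+4}e^{-\theta n/(4b)},$$
which decays exponentially in $n$. ∎

By Lemmas 1 and 4, almost surely
$$\text{for every }z\in\mathcal E,\text{ the event }\Delta_{v_n(z)}\text{ occurs for all large }n.\tag{3}$$

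**Proof of part 5.** Fix $s>(h-\kappa)/\varepsilon$. By Lemma 6, the sum $\sum_v e^{-\varepsilon s|v|}\mathbf 1_{\Delta_v}$ has finite expectation, so it is almost surely finite.

The set $\{z:v_{|v|}(z)=v\}$ has diameter $O(e^{-\varepsilon|v|})$. By (3), for every $N$, these sets cover $\mathcal E$ as $v$ ranges over the vertices with $|v|\ge N$ for which $\Delta_v$ occurs. Hence $\mathcal E$ has zero $s$-dimensional Hausdorff measure. Letting $s$ decrease to $(h-\kappa)/\varepsilon$ along a sequence gives the dimension bound. Taking $s=h/\varepsilon$ shows that the total $\nu$-measure of these covers tends to $0$. ∎

**Coalescence.** Fix $\xi$. By Lemma 6, Borel–Cantelli and (3), almost surely $\xi\notin\mathcal E$. Then two geodesic rays with direction $\xi$ cannot have disjoint tails, so they share infinitely many vertices. Since finite geodesics are unique, almost surely
$$\text{any two geodesic rays with direction }\xi\text{ meet, and agree from any common vertex onward.}\tag{4}$$

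## 6. The trees

From here on the argument is deterministic. Fix weights for which the conclusions of Lemmas 1 and 4 hold, and root a geodesic tree $\mathcal T$ at $o$. Let $\partial\mathcal T$ be the set of rays in $\mathcal T$ from $o$, and let $[w]$ be the set of those passing through $w$. The sets $[w]$ form a clopen basis for a compact metrizable topology, so $\dim\partial\mathcal T=0$.

**Lemma 7.** *Taking directions defines a continuous surjection $\pi:\partial\mathcal T\to\partial G$ with $|\pi^{-1}(z)|=\operatorname{mult}_{\mathcal T}(z)$. Moreover, $\operatorname{diam}\pi([w])\to0$ as the depth of $w$ tends to infinity.*

*Proof.* Let $\mathcal T_w$ be the subtree formed by $w$ and its descendants. It avoids $B_n$ once $w$ is deeper than every vertex of $B_n$. Any two of its vertices are joined within it by at most two geodesics. So Lemma 4(a) and hyperbolicity give
$$\inf_{x,y\in\mathcal T_w}(x|y)\longrightarrow\infty\quad\text{as the depth of }w\text{ tends to infinity}.\tag{5}$$
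Thus $\pi$ is well defined, the diameters tend to $0$, and $\pi$ is continuous.

Given $z$, take vertices $x_i\to z$. Along a subsequence, the tree paths from $o$ to $x_i$ converge to a ray $r$. For each $w\in r$, this subsequence eventually lies in $\mathcal T_w$. By (5), $\pi(r)=z$.

Finally, finitely many distinct elements of $\partial\mathcal T$ have pairwise disjoint geodesic tails. Conversely, disjoint rays in $\mathcal T$ share tails with distinct elements of $\partial\mathcal T$. ∎

**The backward tree.** Suppose (4) holds. By Lemma 7 applied to $F_x$, each vertex $x$ starts a geodesic ray with direction $\xi$. By (4), this ray is unique and the union of these rays is connected.

Orient the rays towards $\xi$, so that each vertex has exactly one outgoing edge. A cycle in the union would contain the outgoing edges of all its vertices, and so would trap a ray. Hence the union is a tree. Every path in it first follows the orientation and then goes against it, with either part possibly empty. So it is a geodesic tree. This proves the first assertion of the theorem. ∎

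**Proof of parts 1 and 2.** Let $Y=\partial G\setminus\mathcal E_{\mathcal T}$. The map $\pi$ is closed by compactness, so its restriction $\pi^{-1}(Y)\to Y$ is a closed continuous bijection. It is therefore a homeomorphism, and $\dim Y\le0$. Hence
$$\dim\partial G\le\dim\mathcal E_{\mathcal T}+\dim Y+1\le\dim\mathcal E_{\mathcal T}+1,$$
which is part 2.

If $\mathcal E_{\mathcal T}$ is not dense, then $Y$ contains a nonempty open subset of $\partial G$. Its translates are open and zero-dimensional, and they cover $\partial G$ because every orbit is dense. So $\dim\partial G=0$, and $G$ is virtually free. ∎

**Proof of part 4.** Suppose every fibre of $\pi$ has at most $k$ points. The sets $\pi([w])$, for $w$ at depth $n$, form a finite closed cover of $\partial G$. Each point lies in at most $k$ of them, because the sets $[w]$ are disjoint. The mesh tends to $0$ as $n\to\infty$, so $\dim\partial G\le k-1$. ∎

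**Proof of part 3.** For each $z\in\mathcal E_{\mathcal T}$, some bi-infinite path in $\mathcal T$ converges to $z$ at both ends. There are countably many edges, so it suffices to show that an edge $xy$ lies on such paths for at most two values of $z$.

Suppose it does so for three distinct points $z_1,z_2,z_3$. Deleting $xy$ splits the $i$-th path into a ray $\alpha_i$ from $x$ and a ray $\beta_i$ from $y$. The $\alpha_i$ lie in one component of $\mathcal T-xy$, and the $\beta_i$ lie in the other. Choose disjoint neighbourhoods $U_i$ of $z_i$ in $G\cup\partial G$ such that $U_i$ misses $\alpha_j\cup\beta_j$ for $j\ne i$. In particular, $x,y\notin U_i$.

A word geodesic joining far-out vertices of $\alpha_i$ and $\beta_i$ lies in $U_i$, since every vertex $w$ on a word geodesic from $u$ to $u'$ satisfies $(u|w)\ge(u|u')$. Take a subpath $P_i$ of it that meets $\alpha_i\cup\beta_i$ only at its ends $x_i\in\alpha_i$ and $y_i\in\beta_i$.

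Let $V_1$ be the union of the parts of the $\alpha_i$ strictly before $x_i$. Let $V_2$ be the union of the parts of the $\beta_i$ strictly before $y_i$. Then $V_1,V_2,P_1,P_2,P_3$ are finite, connected and pairwise disjoint.

The tail of $\alpha_i$ strictly after $x_i$ avoids all five sets, because rays from $x$ in a tree never meet again once they separate. Since $\Gamma$ is one-ended, the three tails lie in a single component $V_3$ of the complement of the five sets. Each $V_j$ is adjacent to each $P_i$. So $\Gamma$ has a $K_{3,3}$ minor, contradicting planarity. ∎

This completes the proof under the hypothesis of [BM2].

## 7. Removing the moment assumption

It remains to prove Lemma 1 for an arbitrary atomless law. We bypass heavy regions using a parity argument of Timár [T].

Apply the path count in Lemma 1 to the weights $\bar\omega=\min(\omega,1)$. There is $c>0$ such that almost surely, for all large $\ell$,
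$$\bar\omega(P)>c\ell\quad\text{for every path }P\text{ with }\ell\text{ edges starting in }B_\ell.\tag{6}$$
So only finitely many paths from a given vertex have weight below a given bound. Geodesics therefore exist, and they are unique as before. By (6), it suffices to show that $\bar\omega(\gamma(x,y))=O(n)$ for $x,y\in B_n$ and large $n$, with a deterministic constant.

Hyperbolic groups are finitely presented. So there is $r$ such that every cycle of $\Gamma$ is a mod 2 sum of *short* cycles, meaning cycles of length at most $r$. Define heavy vertices using radius $r$, and choose $K$ so that (2) holds with $\eta=(2D)^{-4}$.

There are at most $D^{2k}$ connected sets of $k$ vertices containing $o$, as one sees by walking around a spanning tree. The probability that one of them is at least half heavy is at most $D^{2k}2^k\eta^{k/2}=2^{-k}$. Almost surely there is no such set once $k$ is large.

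Let $x,y\in B_n$ with $n$ large. Let $\sigma$ be the vertex set of $\sigma_x\cup\sigma_y$, so $|\sigma|\le3n$. Let $W$ be the component of $o$ in the subgraph induced by $\sigma$ and all heavy vertices. Then $|W|<6n$, since otherwise $W$ would contain a connected set of $6n$ vertices that contains $o$ and is at least half heavy.

A *boundary edge* is an edge with exactly one end in $W$. Its other end is not heavy. Let $H$ be the union of the short cycles that contain a boundary edge. Each such cycle lies in the $r$-ball about a non-heavy neighbour of $W$, so
$$\omega(H)\le KD|W|.$$

An *excursion* of $\gamma=\gamma(x,y)$ is a subpath with both ends in $W$ and a nonempty interior lying outside $W$. We claim that its ends lie in the same component of $H$.

Close the excursion into a cycle by a path in $W$. This cycle has exactly two boundary edges. Write it as a sum of short cycles, and drop those containing no boundary edge. The remaining sum $Z\subseteq H$ has all degrees even and has the same two boundary edges. Each component of $Z$ contains an even number of boundary edges, so these two lie in the same component. This proves the claim.

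Since $\gamma$ is a geodesic, its stretch between its first and last visits to a component of $H$ weighs no more than that component. By the claim, these stretches cover all excursions. So the excursions have total weight at most $\omega(H)$. The other edges of $\gamma$ have both ends in $W$, and there are at most $|W|$ of them. Therefore
$$\bar\omega(\gamma)\le\omega(H)+|W|\le6(KD+1)n .$$
This proves Lemma 1, and hence the theorem, for every atomless law. ∎

## References

- [BM1] R. Basu and M. Mj, *First passage percolation on hyperbolic groups*, Adv. Math. 408 (2022); arXiv:1909.03427.
- [BM2] R. Basu and M. Mj, *Geodesic trees and exceptional directions in FPP on hyperbolic groups*, arXiv:2412.03067.
- [BM3] R. Basu and M. Mj, *Random trees in hyperbolic FPP*, arXiv:2607.25567.
- [BT] I. Benjamini and R. Tessera, *First passage percolation on a hyperbolic graph admits bi-infinite geodesics*, Electron. Commun. Probab. 22 (2017); arXiv:1606.02449.
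- [C] M. Coornaert, *Mesures de Patterson–Sullivan sur le bord d'un espace hyperbolique au sens de Gromov*, Pacific J. Math. 159 (1993).
- [DEP] B. Dembin, D. Elboim and R. Peled, *Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation*, Geom. Funct. Anal. 34 (2024); arXiv:2204.02332.
- [E] R. Engelking, *Dimension Theory*, North-Holland, 1978.
- [GH] É. Ghys and P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Birkhäuser, 1990.
- [H] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960).
- [K] A. Karlsson, *Free subgroups of groups with nontrivial Floyd boundary*, Comm. Algebra 31 (2003).
- [KK] M. Kapovich and B. Kleiner, *Hyperbolic groups with low-dimensional boundary*, Ann. Sci. École Norm. Sup. 33 (2000).
- [T] Á. Timár, *Boundary-connectivity via graph theory*, Proc. Amer. Math. Soc. 141 (2013).
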